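\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{thm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\Lap}{\partial_t\partial_{\bar t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Families without a polarization]{On the isotriviality of
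families of K\"ahler manifolds without a polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A smooth family $f:X\to B$ is a proper holomorphic submersion of
connected complex manifolds, with connected fibres $X_b$. We call it
isotrivial if all the $X_b$ are biholomorphic. By \cite{FG} it is then
a holomorphic fibre bundle.

Oguiso and Viehweg \cite{OV}, continuing work of Migliorini \cite{Mig}
and Kov\'acs \cite{Kov}, proved the isotriviality of smooth
\emph{projective} families of minimal surfaces of non-negative Kodaira
dimension over an elliptic curve or over $\C^*$. Viehweg and Zuo
\cite{VZ1} extended this to fibres of any dimension with a semi-ample
canonical sheaf. Entire curves in the moduli of polarized manifolds were
excluded in \cite{VZ2}, in \cite{PTW} and, for arbitrary semi-ample
canonical sheaves, by Deng \cite{Den}. For bases of higher dimension see
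\cite{TY}, \cite{CP} and \cite{PS}.

All these results need one cohomology class which polarizes every fibre.
As Oguiso and Viehweg point out, their theorem is false without it,
because of the twistor families of $K3$ surfaces. In this note we remove
the polarization, in all dimensions, and determine what remains true.
Neither $f$ nor $X$ is assumed to be K\"ahler, and nothing is assumed at
the punctures of $B$.

\begin{thm}\label{main}
Let $B$ be an elliptic curve, $\C^*$, $\C$ or $\PP^1$, and let
$f:X\to B$ be a smooth family whose fibres are K\"ahler manifolds with
semi-ample canonical sheaf. Let $V\subset R^2f_*\R$ be a local subsystem
such that each $V_b$ is a sub Hodge structure containing a K\"ahler
class of $X_b$, for example $V=R^2f_*\R$.
\begin{enumerate}
\item[a)] The Kodaira-Spencer class of $f$ vanishes at a point $b$ if and
only if the derivative of the period map of $V$ vanishes at $b$. The
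family is isotrivial if and only if the Hodge structure on $V$ is
locally constant.
\item[b)] Whether $f$ is isotrivial or not, the canonical rings
$\bigoplus_{m\ge0}H^0(X_b,\omega^m_{X_b})$ of any two fibres are
isomorphic graded $\C$-algebras.
\item[c)] If the general fibre $F$ of the Iitaka map of some $X_b$
satisfies $h^{1,0}(F)=h^{2,0}(F)=0$, in particular if $X_b$ is of general
type, then $f$ is isotrivial.
\end{enumerate}
\end{thm}

If $f$ is projective, one can take for $V$ the line spanned by the
polarization. Its Hodge structure is constant, so a) contains the
theorem of Oguiso and Viehweg and the isotriviality statements for
semi-ample canonical sheaves quoted above. In general, a) replaces
projectivity by a condition which is necessary and sufficient. It says
that along entire curves a local Torelli theorem holds for $H^2$,
whatever the dimension of the fibres. For surfaces one obtains the exact
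list of exceptions.

\begin{corollary}\label{surfaces}
A minimal compact K\"ahler surface $S$ of non-negative Kodaira dimension
is a fibre of a non-isotrivial smooth family of such surfaces over $\C$
if and only if $\kappa(S)\le1$ and $p_g(S)>0$.
\end{corollary}

The K\"ahler condition on the individual fibres cannot be dropped. In
\ref{nonkaehler} we construct a family of threefolds with semi-ample
canonical sheaf over an elliptic curve whose canonical rings vary. We do
not decide whether b) holds for K\"ahler fibres which are not minimal.

The difficulty is that the variations of Hodge structures attached to
$f$ are not polarized, so their curvature has no sign. In section 1 we
let all of $V$ act by Lefschetz operators, as Looijenga and Lunts
\cite{LL} and Verbitsky \cite{Ver} do, and we show that the multiplicity
spaces of this action are polarized. In section 2 we show that on the
cyclic coverings defined by pluricanonical forms the remaining,
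unpolarized factor is always the same one, because it can be read off
from a fibre of the Iitaka map. After dividing by it, one has a Schwarz
lemma with universal constants (section 3). Together with the local
Torelli theorem of section 4 this gives \ref{main} in section 5. No
moduli space is used for the estimates.

Several other ideas are borrowed. The use of cyclic coverings, and the
absence of poles along their discriminant, come from \cite{VZ1} and
\cite{VZ2}. The embedding of a determinant in a fibre product is
Viehweg's \cite{Vie}. Combining the norms of all iterated
Kodaira-Spencer classes in one metric follows \cite{TY} and \cite{Den}.
For projective families, \ref{psh} belongs to the positivity theory of
Berndtsson and P\u aun \cite{BP}.

\begin{notations}\label{notations}
Any two points of $B$ lie in the image of a locally biholomorphic map
$\C\to B$. So in sections 1 to 5 we assume that $B=\C$, with coordinate
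$t$, and we regard $V$ as a fixed vector space with a varying Hodge
structure. We write $n\ge1$ for the dimension of the fibres,
$\xi_t\in H^1(X_t,T_{X_t})$ for the Kodaira-Spencer class of $\partial_t$,
and $E_m=f_*\omega^m_{X/B}$.

The Iitaka map of a fibre is $g:X_t\to Y$. Here $Y$ is normal and
projective of dimension $e=\kappa(X_t)$, and $d=n-e$. By $Y^\circ$ we
denote a dense Zariski open subset of the smooth locus of $Y$ over which
$g$ is smooth. The canonical sheaf of a fibre $F$ over $Y^\circ$ is
torsion. Contraction is written $\ip$, and signs in contractions are
ignored.
\end{notations}

\section{Families of K\"ahler manifolds and Lefschetz modules}

\begin{lemma}\label{levine}
For all $m\ge1$ the sheaf $E_m$ is locally free, with fibres
$E_{m,t}=H^0(X_t,\omega^m_{X_t})$. In particular $e$ is independent of $t$.
\end{lemma}

\begin{proof}
By Levine's theorem \cite{Lev}, the $m$-th plurigenus is constant near a
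K\"ahler fibre whose general $m$-canonical divisor is smooth. Given $t_0$
and $k$, this applies to some $m\ge k$. So a section with smooth divisor
extends to nearby fibres, and its $m$-th root defines a smooth family of
K\"ahler manifolds. Their geometric genus
$\sum_{i=1}^mh^0(X_t,\omega^i_{X_t})$ is constant. Each summand is upper
semicontinuous, hence constant near $t_0$.
\end{proof}

Let $p$ be the operator which acts on $H^{i,j}$ as multiplication by $i$.
In any smooth family with K\"ahler fibres the Hodge filtration is
holomorphic and satisfies Griffiths transversality (\cite{Voi},
chapter~10). With respect to a flat local trivialization, this and its
complex conjugate say that
\begin{equation}\label{vhs}
[p,\partial p]=-\partial p\qquad\text{and}\qquad
[p,\bar\partial p]=\bar\partial p .
\end{equation}
The Higgs field $\theta=\partial p$ is the derivative of the period map,
and it is given by contraction with the Kodaira-Spencer class.

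More generally, a complex variation of Hodge structures is a local
system with a smooth diagonalizable endomorphism $p$ satisfying
(\ref{vhs}), whose eigenvalues are constant and congruent modulo $\Z$.
The eigenbundles are the Hodge bundles. The one for the largest
eigenvalue, indicated by ``top'', is a holomorphic subbundle. A
polarization is a flat hermitian form for which the Hodge bundles are
orthogonal and definite, with alternating signs.

\begin{definition}
A Lefschetz module is a finite dimensional graded complex vector space
$H=\bigoplus H_k$ with commuting operators $L_v$ of degree two, linear in
$v\in V_\C$, such that for general $a\in V_\C$ all the maps
$L_a^k:H_{-k}\to H_k$ are bijective. For such $a$ let $\Lambda_a$ be the
operator of degree $-2$ completing $L_a$ and the grading to an
$\mathfrak{sl}_2$-triple. We write $\sA$ for the unital algebra generated
by all $L_v$ and $\Lambda_a$, and we call $H$ simple if it is a simple
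$\sA$-module. A morphism is a linear map of degree zero commuting with
the $L_v$.
\end{definition}

By the representation theory of $\mathfrak{sl}_2$, morphisms commute with
the $\Lambda_a$. So Schur's lemma applies to them.

\begin{assumption}\label{ass}
Let $U\to B$ be holomorphic, with $U$ a connected manifold. Let $Z\to U$
be a proper submersion whose fibres are K\"ahler of dimension $r$, not
necessarily connected. Assume given a flat morphism of Hodge structures
$V\to H^2(Z_u,\R)$ which, for each $u$, maps some class of type $(1,1)$ to
a K\"ahler class. Let $H$ be $H^*(Z_u,\C)$, or an eigenspace for a finite
cyclic group acting on $Z$ over $U$ and fixing the image of $V$. With the
grading $H_k\subset H^{r+k}$ and the cup product, $H$ is a local system of
Lefschetz modules. Let $\la x,y\ra$ be a fixed positive multiple of
$\int x\wedge\bar y$.
\end{assumption}

\begin{proposition}\label{split}
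Assuming \ref{ass}, one has:
\begin{enumerate}
\item[a)] $H=\bigoplus_R R\otimes M_R$, where $R$ runs through the
isomorphism classes of simple Lefschetz modules and $M_R$ is the local
system $\Hom(R,H)$. Each summand is stable under $p$.
\item[b)] On a non-zero summand $R\otimes M$ one has
$p=p_R\otimes1+1\otimes p_M$, where $p_R$ is the unique traceless
endomorphism of $R$ of degree zero with $[p_R,L_v]=L_{pv}$ for all $v$.
Both $p_R$ and $p_M$ define complex variations of Hodge structures, and
$\theta=\theta_R\otimes1+1\otimes\theta_M$.
\item[c)] On this summand
$\la\ ,\ \ra=\la\ ,\ \ra_R\otimes\la\ ,\ \ra_M$, where up to a scalar the
first factor only depends on $R$. After multiplication by a constant of
absolute value one, the second factor is a polarization of $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $u$, and let $a\in V$ give a K\"ahler class on $Z_u$. By Weil's
formula for the star operator, the Hodge metric of $a$ is
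$$(x,y)=\la w\,e^{i\pi p}x,y\ra ,$$
where $w$ is an invertible element of the algebra generated by $L_a$ and
$\Lambda_a$. With respect to $\la\ ,\ \ra$ the adjoint of $L_v$ is
$L_{\bar v}$, hence that of $\Lambda_v$ is $\Lambda_{\bar v}$. For
$z\in\C$, conjugation by $e^{zp}$ sends $L_v$ and $\Lambda_v$ to the
operators attached to $e^{zp}v$, so it preserves $\sA$. Therefore $\sA$ is
stable under adjoints for the Hodge metric, and it is semisimple
(compare \cite{LL}, \S1). The connected group of the $e^{zp}$ fixes the
central idempotents of $\sA$. This proves a).

On $R\otimes M$ the algebra $\sA$ acts through $\End(R)$, all of whose
derivations are inner. This gives the decomposition of $p$, and Schur's
lemma gives the uniqueness of $p_R$. Both summands are diagonalizable and
smooth in $u$, and their eigenvalues are constant and congruent modulo
$\Z$, since this holds for $p$. By (\ref{vhs}),
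$$([p_R,\partial p_R]+\partial p_R)\otimes1+
1\otimes([p_M,\partial p_M]+\partial p_M)=0 .$$
The first bracket is traceless, so both vanish. The same argument applies
to $\bar\partial$, and b) follows.

Since $\End(R)$ is stable under adjoints, the Hodge metric on
$R\otimes M$ is a tensor product of two metrics. For the second one $p_M$
is self-adjoint, because $p$ is self-adjoint. The operator $we^{i\pi p}$
is a tensor product with second factor $e^{i\pi p_M}$. Hence
$\la\ ,\ \ra$ is a tensor product, too. Its first factor identifies $R$
with its conjugate dual, so it is unique up to a scalar. Once this scalar
is fixed, $\la\ ,\ \ra_M$ is flat.

For each $u$ there is now a unique $c(u)$ of absolute value one such that
$c(u)\la e^{i\pi p_M}\cdot,\cdot\ra_M$ is a metric, and the eigenspaces of
$p_M$ are orthogonal for it. If $\lambda$ is an eigenvalue of $p_M$, then
$c(u)e^{i\pi\lambda}\la\ ,\ \ra_M$ is hermitian. This determines $c(u)$ up
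to sign. By continuity $c(u)$ is constant.
\end{proof}

The Hodge norm of a vector $x$ in a Hodge bundle of $M$ is thus given by
$|x|^2=|\la x,x\ra_M|$. Restrict $M$ to a curve with coordinate $t$, and
write $\theta_M$ for $\theta_M(\partial_t)$. For a non-vanishing
holomorphic section $x$ of a Hodge bundle, Griffiths' curvature formula
\cite{Gri} gives
\begin{equation}\label{curv}
\Lap\log|x|^2\ \ge\ \frac{|\theta_M^*x|^2-|\theta_Mx|^2}{|x|^2}.
\end{equation}
Equality holds where the covariant derivative of $x$ in the Hodge bundle
vanishes. On $M^{\rm top}$ one has $\theta_M^*=0$, and this bundle has
semi-positive curvature.

We return to $f$. For a fibre $F$ of $X_t$ over $Y^\circ$, choose a
connected finite \'etale covering $\tilde F$ with trivial canonical
sheaf. By \ref{split}, a), the line $H^{d,0}(\tilde F)$ lies in one
summand $R\otimes M_R$ of $H^*(\tilde F,\C)$.

\begin{lemma}\label{R}
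The simple module $R$ is independent of $\tilde F$, $F$ and $t$. The
operator $p_R$ defines a complex variation of Hodge structures on all of
$B$. The bundle $R_0^{\rm top}$ has rank one, and $\la\ ,\ \ra_R$ does not
vanish on any of its fibres. Moreover $\theta_R(t)=0$ if the Higgs field
of $V$ vanishes at $t$, or if $h^{2,0}(F)=0$. The Hodge numbers of $F$ are
independent of $t$.
\end{lemma}

\begin{proof}
Two coverings $\tilde F$ are dominated by a third one, and pullback is an
injective morphism of Lefschetz modules. So $\tilde F$ does not matter.

Choose $e$ quotients of pluricanonical forms which are coordinates on $Y$
at $g(F)$. By \ref{levine} they extend to a neighborhood of $F$ in $X$.
Together with $t$ they define, after shrinking, a proper submersion onto a
polydisc in $\C^e\times B$. Its fibres are connected of dimension $d$, and
the real class $c_1(\omega_{X/B})$ vanishes on them. So they are
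contracted by the Iitaka maps, and for each nearby $t$ the general one is
a general fibre of the Iitaka map of $X_t$. The covering $\tilde F$
extends to this family, and \ref{split} applies. Hence $R$ and the Hodge
numbers of $F$ are locally constant, thus constant, and $p_R$ is a
variation near every point of $B$.

Since $d$ is the largest eigenvalue of $p$, one has
$H^{d,0}(\tilde F)=R_0^{\rm top}\otimes M_R^{\rm top}$. This is a line on
which $\la\ ,\ \ra$ is non-zero, whence the assertions on $R_0^{\rm top}$.
Finally $[\theta_R,L_v]=L_{\theta v}$. In both cases mentioned $\theta v$
restricts to zero in $H^2(F)$. Then the traceless operator $\theta_R$
vanishes by Schur's lemma.
\end{proof}

From now on $R$ is this module. We fix $\la\ ,\ \ra_R$ and a nowhere
vanishing holomorphic section $\nu$ of $R_0^{\rm top}$ on $B$, and we put
$|\nu|^2=|\la\nu,\nu\ra_R|>0$.

\begin{definition}\label{norm}
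For $m\ge2$, $s\in E_{m,t}$ and $\lambda\in E_{m,t}^\vee$ let
$$\|s\|^{2/m}=\frac1{|\nu(t)|^2}\int_{X_t}|s|^{2/m}
\qquad\text{and}\qquad
\|\lambda\|=\max_{\|s\|=1}|\lambda(s)| .$$
\end{definition}

These functions are continuous and homogeneous of degree one. The
function $\|s\|^{2/m}$ is subadditive, and by H\"older's inequality
$\|ss'\|\le\|s\|\,\|s'\|$ for forms of any two weights.

\begin{remark}\label{products}
The $N$-fold fibre product $X^N\to B$, with $V^{\oplus N}$, again
satisfies the assumptions of \ref{main}. Its bundles of pluricanonical
forms are the $E_m^{\otimes N}$. Its module in \ref{R} is $R^{\otimes N}$,
which is simple because the classes on the $N$ factors can be rescaled
independently. We use the product form on $R^{\otimes N}$ and the section
$\nu^{\otimes N}$. Then Fubini's theorem gives
$$\|s_1\otimes\cdots\otimes s_N\|=\prod\|s_i\|
\qquad\text{and}\qquad
\|\lambda_1\otimes\cdots\otimes\lambda_N\|\le\prod\|\lambda_i\| .$$
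For the inequality one applies the $\lambda_i$ one variable at a time.
\end{remark}

\section{Cyclic coverings}

Call $m\ge2$ admissible if $\omega^m_{X_t}$ is generated by global
sections for at least one $t$. For such $m$ let $U$ be the set of pairs
$(t,s)$ with $0\ne s\in E_{m,t}$ whose divisor $D$ is smooth or empty. By
the theorems of Bertini and Remmert, the remaining non-zero sections form
the cone over a proper analytic subset of the projective bundle of lines
in $E_m$.

For $(t,s)\in U$ let $\pi:Z\to X_t$ be the covering obtained by taking the
$m$-th root of $s$. These coverings form a proper submersion over $U$.
Since $\pi$ is finite, it pulls K\"ahler classes back to K\"ahler classes.
So \ref{ass} holds, and we use $\la x,y\ra=\frac1m\int_Zx\wedge\bar y$.
The root of $s$ is a section $\alpha$ of
$\pi^*\omega_{X_t}\subset\omega_Z$. The decomposition of $H^{n,0}(Z)$ into
eigenspaces for $\Z/m$ is (\cite{EV}, \S3)
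\begin{equation*}
H^{n,0}(Z)=\bigoplus_{k=1}^m\alpha^{1-k}\cdot E_{k,t}.
\end{equation*}
Let $H^{(k)}\subset H^*(Z,\C)$ be the eigenspace for the character of the
$k$-th summand. The character is trivial for $k=1$ only, and
$\alpha=\alpha^{1-m}s$ lies in $H^{(m)}$.

\begin{proposition}\label{key}
For $2\le k\le m$ the holomorphic $n$-forms in $H^{(k)}$ lie in the
summand $R\otimes M^{(k)}$, where $R$ is the module of \ref{R} and
$M^{(k)}=\Hom(R,H^{(k)})$.
\end{proposition}

\begin{proof}
A power of $s$ is the pullback of a section of an ample sheaf on $Y$. So
$X_t-D=g^{-1}(Y')$ for an affine open subset $Y'$ of $Y$. Choose
$Y^\circ\subset Y'$ affine. Write $h=g\circ\pi$,
$Z^\circ=h^{-1}(Y^\circ)$ and $K=Rh_*\C$. The complex $K$ is analytically
constructible on the projective variety $Y$, hence algebraically
constructible.

By hard Lefschetz on the fibres, the Leray spectral sequence of
$Z^\circ\to Y^\circ$ degenerates \cite{De1}. Since $Y^\circ$ is affine of
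dimension $e$, the last step of the Leray filtration is a subspace
\begin{equation}\label{leray}
H^e(Y^\circ,R^{j-e}h_*\C)\subset H^j(Z^\circ,\C).
\end{equation}
We show that a class $x\in H^{(k)}$ of degree $j$ restricts to this
subspace. The group $\Z/m$ acts trivially on $\pi^{-1}(D)$, so $x$
vanishes there and comes from $H^j_c(Y',K)$. Artin's vanishing theorem
(\cite{BBD}, 4.1) says that $H^j_c(Y',{}^p\tau_{>j}K)=0$, where
${}^p\tau$ is the perverse truncation. Hence $x$ comes from
$H^j_c(Y',{}^p\tau_{\le j}K)$. On $Y^\circ$ one has
${}^p\tau_{\le j}K=\tau_{\le j-e}K$, so $x|_{Z^\circ}$ lies in the
subspace (\ref{leray}).

As $j-n=(j-e)-d$, restriction is a morphism of Lefschetz modules
$$\rho:H^{(k)}\longrightarrow
H^e\Bigl(Y^\circ,\bigoplus_iR^ih_*\C\Bigr).$$
Decompose the local system on the right as in \ref{split}, a). Its
cohomology decomposes accordingly, and $\rho$ respects the summands
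belonging to the different simple modules.

If $\beta$ is a holomorphic $n$-form, then $\rho(\beta)$ is the class of a
holomorphic $e$-form with values in the bundle of holomorphic $d$-forms on
the fibres of $h$. The components of these fibres are \'etale coverings of
fibres $F$, and $\alpha$ trivializes their canonical sheaves. By \ref{R},
$\rho(\beta)$ lies in the summand belonging to $R$. So $\rho$ kills the
components of $\beta$ in all other summands. By \ref{split}, a), these
components are again holomorphic $n$-forms. But holomorphic $n$-forms on a
compact K\"ahler manifold inject into the cohomology of a dense Zariski
open subset, by the degeneration of the logarithmic Hodge spectral
sequence (\cite{De2}, 3.2, whose proof only needs a K\"ahler
compactification). Hence those components are zero.
\end{proof}

Since $n$ is the largest eigenvalue of $p$, for $E_k\ne0$ we obtain
\begin{equation}\label{top}
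\alpha^{1-k}\cdot E_{k,t}=\nu(t)\otimes M^{(k),{\rm top}}
\qquad(2\le k\le m).
\end{equation}
By the uniqueness in \ref{split}, b), the variation $p_R$ on $U$ is the
pullback of the one on $B$. We write $M=M^{(m)}$ and
\begin{equation}\label{mu}
\alpha=\nu\otimes\mu,\qquad\text{so that}\qquad|\mu|^2=\|s\|^{2/m}.
\end{equation}
Here $\mu$ is a holomorphic section of $M^{\rm top}$ over $U$.

\begin{corollary}\label{psh}
Let $m$ be admissible and let $\lambda$ be a nowhere vanishing local
holomorphic section of $E_m^\vee$. Then $\log\|\lambda\|$ is subharmonic.
\end{corollary}

\begin{proof}
Fix $(t_0,s_0)\in U$. The derivative of the class $\alpha$ in a direction
$s'\in E_{m,t_0}$ is $\frac1m\alpha^{1-m}s'$. Indeed, $H^{(m)}$ injects
into the cohomology of $Z-\pi^{-1}(D)$, and there one can differentiate
periods under the integral sign. By (\ref{top}) the derivatives of $\mu$
in these directions fill $M^{\rm top}$. So there is a local section $s(t)$
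through $s_0$ along which the covariant derivative of $\mu$ in
$M^{\rm top}$ vanishes at $t_0$. The case of equality in (\ref{curv}) gives
\begin{equation}\label{concave}
\Lap\log\|s(t)\|\le0\qquad\text{at }t=t_0 .
\end{equation}

Suppose that the continuous function $\log\|\lambda\|$ is not
subharmonic. Then there are a closed disc $\bar\Delta$ and a smooth
function $\psi$ with $\Lap\psi>0$ such that the maximum of
$\log\|\lambda\|+\psi$ on $\bar\Delta$ exceeds its maximum on
$\partial\Delta$. Near $\bar\Delta$ choose a holomorphic function
$Q\not\equiv0$ on $E_m$, homogeneous of some degree $q>0$ on the fibres,
which vanishes outside of $U$. On the projective bundle over $\bar\Delta$
consider
$$G_\epsilon=(1-\epsilon)\log|\lambda(s)|+\frac\epsilon q\log|Q(t,s)|
-\log\|s\|+\psi(t).$$
One has $G_\epsilon=(1-\epsilon)G_0+\epsilon G_1$, and $G_1$ is bounded
above and finite on a dense set. So for small $\epsilon>0$ the maximum of
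$G_\epsilon$ is attained at a point $(t_0,s_0)$ with $t_0\in\Delta$ and
$\lambda(s_0)Q(t_0,s_0)\ne0$. This point lies in $U$. Along the section in
(\ref{concave}) one has $\Lap G_\epsilon>0$ at $t_0$, which is impossible
at a maximum.
\end{proof}

\section{A Schwarz lemma}

Let $m$ be admissible. A holomorphic section $s$ of $E_m$ on $B$ is called
general if $(t,s(t))\in U$ for some $t$, hence for all $t$ outside of a
discrete closed set $T$. By pullback we regard $M$ and $\mu$ as given on
$B-T$, and we write $\mu_k=\theta_M^k\mu$. These are holomorphic sections
of the Hodge bundles, and $\mu_k=0$ for $k>n$.

The Kodaira-Spencer class of $Z$ maps to $\pi^*\xi_t$ in
$H^1(Z,\pi^*T_{X_t})$, and $\alpha$ is a section of $\pi^*\Omega^n_{X_t}$.
So if the smooth form $A_t$ represents $\xi_t$, the Dolbeault class
$\theta^k\alpha$ is represented by the smooth form
$(\pi^*A_t\ip)^k\alpha$. In particular $\theta\alpha$ is the image
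$\xi_t\ip\alpha$ of $\xi_t$ in $H^1(Z,\Omega_Z^{n-1})$.

\begin{proposition}\label{schwarz}
Let $s$ be general, and let $\varphi$ be a continuous subharmonic function
on the disc $|t|<r$ with $\|s\|^{2/m}e^{\varphi}\le1$. Then outside of $T$
$$|\mu_1|^2e^\varphi\le\frac{2n^2(n+1)\,r^2}{(r^2-|t|^2)^2}.$$
\end{proposition}

The smoothness of $f$ over the points of $T$ enters as follows.

\begin{claim}\label{bounded}
The functions $|\mu_k|$ are bounded near each point of $T$.
\end{claim}

\begin{proof}[Proof of \ref{schwarz}]
We first assume \ref{bounded}. Put $v_k=\log|\mu_k|^2+\varphi$, so that
$v_0\le0$ and $v_{n+1}=-\infty$, and let
$$w=\max_{1\le k\le n}\ \frac{v_k+\log k!}{k}.$$
Consider a point outside of $T$ where $w$ is finite, and an index $k$
attaining the maximum there. At this point
$v_k-v_{k-1}\ge w-\log k$ and $v_{k+1}-v_k\le w-\log(k+1)$. By the
Cauchy-Schwarz inequality,
$|\mu_k|^2\le|\mu_{k-1}|\,|\theta_M^*\mu_k|$. Hence (\ref{curv}) yields
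\begin{equation}\label{toda}
\frac1k\Lap\log|\mu_k|^2\ \ge\
\frac{e^{v_k-v_{k-1}}-e^{v_{k+1}-v_k}}k\ \ge\
\frac{e^w}{k^2(k+1)}\ \ge\ c\,e^w ,
\end{equation}
where $c^{-1}=n^2(n+1)$.

We conclude by Ahlfors' argument. For $r'<r$ define $w'$ by
$c\,e^{w'}=2r'^2(r'^2-|t|^2)^{-2}$. Then $\Lap w'=c\,e^{w'}$. Let
$\gamma\le0$ be the sum of the functions $\log(|t-t_i|/2r)$, over the
finitely many $t_i\in T$ with $|t_i|\le r'$. For $\epsilon>0$, by
\ref{bounded}, the function $w-w'+\epsilon\gamma$ tends to $-\infty$ at
$T$ and at $|t|=r'$. Unless $w\equiv-\infty$, it has a maximum. At that
point $(v_k+\log k!)/k-w'+\epsilon\gamma$ has a local maximum for a
suitable $k$. If $w>w'$ held there, this function would be strictly
subharmonic nearby, by (\ref{toda}). So $w\le w'$ at the maximum, and
$w+\epsilon\gamma\le w'$ everywhere. Now let $\epsilon\to0$ and $r'\to r$,
and use $v_1\le w$.
\end{proof}

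\begin{proof}[Proof of \ref{bounded}]
Near the given point of $T$ choose $A_t$ and K\"ahler forms $\omega_t$ on
$X_t$ depending smoothly on $t$. The latter exist by the Kodaira-Spencer
stability theorem. The pointwise norm of $(A_t\ip)^ks^{1/m}$ with respect
to $\omega_t$ is bounded, uniformly in $t$.

For $t\notin T$ take any K\"ahler form $\omega'$ on $Z$. The same bound
holds for the norm of $(\pi^*A_t\ip)^k\alpha$ with respect to the larger
metric $\pi^*\omega_t+\epsilon\omega'$. Harmonic representatives minimize
the $L^2$-norm in a Dolbeault class, and the volume of $Z$ tends to $m$
times that of $X_t$ as $\epsilon\to0$. Therefore
$|\la\theta^k\alpha,\theta^k\alpha\ra|$ is bounded, uniformly in $t$.

On the other hand, \ref{split} and the orthogonality of the $\mu_j$ give
$$\la\theta^k\alpha,\theta^k\alpha\ra=\sum_{i=0}^k\binom ki^2
\la\theta_R^i\nu,\theta_R^i\nu\ra_R\cdot\la\mu_{k-i},\mu_{k-i}\ra_M .$$
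By \ref{R} the first factors are continuous on all of $B$, and the one for
$i=0$ has no zero. The claim follows by induction on $k$.
\end{proof}

\begin{proposition}\label{frame}
For admissible $m$ there is a holomorphic frame $s_1,\dots,s_N$ of $E_m$
on $\C$, with dual frame $\lambda_1,\dots,\lambda_N$, such that all
$\|s_i\|$ and $\|\lambda_i\|$ are bounded.
\end{proposition}

\begin{proof}
By Montel's theorem it suffices to find such frames on each disc
$|t|\le r/2$, with bounds independent of $r$. In this proof $C$, $O(1)$
and $\asymp$ refer to constants which only depend on $n$, $m$ and $N$.

Fix a holomorphic frame $e_1,\dots,e_N$ on $\C$, and compute determinants
with respect to it and to its dual. Let $b_1,\dots,b_N\in E_{m,t}$ be
vectors of norm one for which $|\det(b_i)|$ is maximal, and call the
maximum $J(t)$. By Cramer's rule the vectors of the dual basis have norm
one as well.

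Let $\delta$ be the section
$\sum_\sigma{\rm sign}(\sigma)\,e_{\sigma(1)}\otimes\cdots\otimes
e_{\sigma(N)}$ of $E_m^{\otimes N}$, and define $\delta^\vee$ in the same
way from the dual frame. Expressing both in terms of the $b_i$ and using
\ref{products}, one finds $\|\delta\|\le C/J$ and
$\|\delta^\vee\|\le CJ$. As $\delta^\vee(\delta)=N!$, this implies
$$\|\delta\|\asymp J^{-1}\qquad\text{and}\qquad\|\delta^\vee\|\asymp J .$$

We apply the previous results to the family $X^N\to B$. A small
perturbation of $\delta$ is a general section $s$ with
$\|s\|\asymp J^{-1}$ on $|t|\le r$. Put
$$u=\tfrac2m\log\|s\|\qquad\text{and}\qquad
\varphi=\tfrac2m\log\|\delta^\vee\|-C,$$
with $C$ chosen such that $u+\varphi\le0$. Then $u+\varphi=O(1)$, and
$\varphi$ is subharmonic by \ref{psh}. By (\ref{curv}), (\ref{mu}) and
\ref{schwarz},
$$\Lap u\ge-|\mu_1|^2/|\mu|^2\ge-C/r^2\qquad\text{for }|t|\le r/2,\
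t\notin T.$$
Since $u$ is continuous, $u+C|t|^2/r^2$ is subharmonic on this disc. Let
$h$ be the harmonic function on it with the same boundary values as $u$.
The maximum principle gives $u\le h+C$ and $\varphi\le-h$, hence
$u=h+O(1)$. We have shown that
\begin{equation}\label{harm}
\log J=\text{(a harmonic function)}+O(1)\qquad\text{on }|t|\le r/2 .
\end{equation}

One has $\|\lambda\|^2\asymp\sum|\lambda(b_j)|^2$. By a partition of unity
there is a smooth hermitian metric on $E_m^\vee$ over the circle $|t|=r/2$
which is $\asymp\|\ \|$. A smooth positive definite matrix function on a
circle is of the form $G^*G$, with $G$ holomorphic in the disc, and
continuous and invertible on its closure (\cite{WM}; see also \cite{PrS},
8.1.1). So $E_m^\vee$ has a holomorphic frame $\lambda_1,\dots,\lambda_N$
on the closed disc which is orthonormal on the circle.

By \ref{psh} one has $\|\lambda_i\|\le C$ on the whole disc. The function
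$\log|\det(\lambda_i)|+\log J$ is $O(1)$ on the circle, and by
(\ref{harm}) it is $O(1)$ on the disc. So the matrix $(\lambda_i(b_j))$
has bounded entries and a determinant of absolute value $\asymp1$. Its
inverse is bounded, and the frame dual to the $\lambda_i$ satisfies
$\|s_i\|\le C$.
\end{proof}

\section{A local Torelli theorem}

In this section we consider one fibre $W=X_t$, with a K\"ahler form
$\omega$. A fibre $F$ over $Y^\circ$ has a Ricci-flat metric in the class
of $\omega|_F$, for which holomorphic vector fields and one-forms are
parallel. Hence $v\mapsto[v\ip\omega]$ is an isomorphism
$H^0(F,T_F)\to H^1(F,\sO_F)$. Over $Y^\circ$ these maps form an
isomorphism of vector bundles $g_*T_{W/Y}\to R^1g_*\sO_W$. We call a
vector field vertical if it is tangent to the fibres over $Y^\circ$.

\begin{lemma}\label{vertical}
Let $O\subset Y$ be open, and let $\tau$ be a smooth $\bar\partial$-closed
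$(0,1)$-form on $g^{-1}(O)$. There is a unique vertical holomorphic vector
field $v$ on $g^{-1}(O)$ with $[v\ip\omega]=[\tau]$ on all fibres over
$O\cap Y^\circ$.
\end{lemma}

\begin{proof}
Over $O\cap Y^\circ$ the field $v$ exists and is unique. Let $dV$ be the
smooth volume form $(\sum|s_i|^2)^{1/m}$ on $W$, where the $s_i$ generate
$\omega_W^m$. On each fibre $F$ it induces a multiple $dV_F$ of the
Ricci-flat volume form, and this is preserved by $v$. On $F$ write
$v\ip\omega=\tau+\bar\partial\phi$, evaluate on $\bar v$ and integrate.
Since $\int_F\bar v(\phi)\,dV_F=0$, the Cauchy-Schwarz inequality gives
$$\int_F|v|^2dV_F\le C\int_F|\tau|^2dV_F ,$$
with $C$ independent of $F$. Integrating over the base, one finds that $v$
is locally square integrable on $g^{-1}(O)$. So it extends
holomorphically.
\end{proof}

\begin{proposition}\label{torelli}
Choose $m\ge2$ such that $\omega_W^m$ is the pullback of a very ample
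sheaf on $Y$. Let $s$ be a general member of $H^0(W,\omega^m_W)$, and let
$\xi\in H^1(W,T_W)$ satisfy $\xi\ip\alpha=0$ in $H^1(Z,\Omega_Z^{n-1})$.
If $\xi\ip[\omega]=0$ in $H^2(W,\sO_W)$, or if $h^{1,0}(F)=0$, then
$\xi=0$.
\end{proposition}

\begin{proof}
The divisor $D$ of $s$ is smooth or empty, and $D\cap g^{-1}(Y^\circ)$ is
dense in $D$. The eigensheaf of $\pi_*\Omega_Z^{n-1}$ for the character of
$\alpha$ is $\Omega_W^{n-1}(\log D)\otimes\omega_W^{-1}$ (\cite{EV},
3.16). Contraction with $\alpha$ is the first map in the residue sequence
$$0\longrightarrow T_W\longrightarrow
\Omega_W^{n-1}(\log D)\otimes\omega_W^{-1}\longrightarrow
\Omega_D^{n-2}\otimes\omega_W^{-1}\longrightarrow0 .$$
So $\xi$ is the coboundary of a section $\sigma$ of
$\Omega_D^{n-2}\otimes\omega_W^{-1}=T_D\otimes\sO_W(D)$. If $n=1$ or if
$D$ is empty, we are done.

We show that $\sigma$ is vertical, using an integration by parts from
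\cite{Dem}. Give $\omega_W$ a metric whose curvature $\beta\ge0$ is the
pullback of a multiple of a Fubini-Study form on $Y$. Let $\nabla'$ be
the $(1,0)$-part of the Chern connection of $\omega_W^{-1}$, and let
$\{\sigma,\sigma\}\ge0$ be the $(n-2,n-2)$-form defined by $\sigma$ and
the metric. By Stokes' theorem
$$0=\int_Di\partial\bar\partial\{\sigma,\sigma\}
=\int_D\{\nabla'\sigma,\nabla'\sigma\}+\int_D\beta\wedge\{\sigma,\sigma\}.$$
Both integrands are non-negative. Hence $\sigma$, as a twisted vector
field, lies in the kernel of $\beta$, and so it is vertical. If
$h^{1,0}(F)=0$, then $F$ has no vector fields, so $\sigma=0$ and $\xi=0$.

In the other case, lift $\sigma$ locally to meromorphic vector fields
$u_i$ with at most simple poles along $D$. Gluing them by a partition of
unity gives a smooth vector field $u$ on $W-D$ such that each $u-u_i$ is
smooth across $D$. The form $\bar\partial u$ is smooth on $W$ and
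represents $\xi$. By assumption there is a smooth $(0,1)$-form $\gamma$ on
$W$ for which $\tau=u\ip\omega-\gamma$ is $\bar\partial$-closed on $W-D$.
Let $v$ be the holomorphic vector field on $W-D$ attached to $\tau$ in
\ref{vertical}.

Let $y$ be a local equation of the divisor $g(D)$. The form $y\tau$ is
smooth and $\bar\partial$-closed across $D$. By \ref{vertical}, $yv$
extends holomorphically. On a fibre $F\subset D$ over $Y^\circ$, the field
$yu=yu_i$ is holomorphic and tangent to $F$, and $y\tau=(yu)\ip\omega$.
Hence $yv=yu_i$ on these fibres, and therefore on $D$. So $u_i-v$ has no
pole. Then $u-v$ is smooth on $W$, and $\xi=[\bar\partial(u-v)]=0$.
\end{proof}

\section{The proof of \ref{main}}

For $k\ge2$ let $A_k$ be the vector space of holomorphic sections $s$ of
$E_k$ on $\C$ for which $\|s\|$ is bounded. By H\"older's inequality,
$A=\C\oplus\bigoplus_{k\ge2}A_k$ is a graded ring.

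\begin{claim}\label{eval}
For all $k\ge2$ and all $t$, the evaluation map $A_k\to E_{k,t}$ is
bijective.
\end{claim}

\begin{proof}
Assume first that $k$ is admissible. The coordinates of a bounded section
in the frame \ref{frame} are bounded entire functions, hence constant. So
this frame is a basis of $A_k$.

For arbitrary $k$ choose $\ell$ such that $m=k\ell$ is admissible. If
$\sigma\in A_k$ vanishes at a point of $B$, then $\sigma^\ell\in A_m$ is
zero. This proves injectivity.

For surjectivity we may assume that $E_k\ne0$. Choose a general section
$s$ in $A_m$. By (\ref{top}), on $\C-T$ the hermitian metric
$$|\sigma|_s^2=\frac1{|\nu|^2}\int_{X_t}|\sigma|^2\,|s|^{2(1-k)/m}$$
on $E_k$ is the Hodge metric of $M^{(k),{\rm top}}$. So its curvature is
semi-positive. Since $\|s\|$ is bounded, H\"older's inequality gives
$\|\sigma\|\le C|\sigma|_s$, with $C$ independent of $t$.

Take a holomorphic frame $e_1,\dots,e_N$ of $E_k$ on $\C$. The function
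$a=\log|e_1\wedge\cdots\wedge e_N|_s$ is superharmonic on $\C-T$. Form the
alternating tensor $\delta$ as in the proof of \ref{frame}. Expanding it
in an orthonormal basis, one finds $\|\delta\|\le Ce^a$. The non-zero
pluricanonical form $\delta^\ell$ on $X^N$ is a section of
$E_m^{\otimes N}$. By \ref{frame} and \ref{products}, one of its
coordinates is an entire function $\Phi\not\equiv0$ with
$$\log|\Phi|-\ell a\le C .$$
The left hand side is subharmonic on $\C-T$ and bounded above. So it
extends across $T$ and is constant. Hence $a$ is harmonic on $\C-T$ and
bounded above near each point of $T$. A semi-positive curvature with trace
zero vanishes, so $|\ |_s$ is flat.

We claim that the flat sections extend across $T$. Let $0\in T$, say, and
let $x$ be a flat eigenvector of the local monodromy, of length one.
Choose $0\le c<1$ such that $t^{-c}x$ is single valued. Since
$\|t^{-c}x\|\le C|t|^{-c}$, this section extends holomorphically. Near $0$
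the metric $|\ |_s$ is bounded below and has bounded determinant, so it is
bounded above as well. Therefore $c=0$.

Thus $E_k$ has a holomorphic frame on $\C$ which is orthonormal on
$\C-T$. Its members lie in $A_k$.
\end{proof}

\begin{proof}[Proof of \ref{main}]
By \ref{eval}, for every $t$ the graded ring $A$ is isomorphic to
$\C\oplus\bigoplus_{k\ge2}E_{k,t}$. The canonical ring of $X_t$ is a
normal domain. It is integral over this subring and has the same field of
fractions, since $\sigma=\sigma^3/\sigma^2$ for $0\ne\sigma\in E_{1,t}$.
So it is the normalization of $A$, and b) is proved.

Fix $t_0$. Choose $m$ and a member of $E_{m,t_0}$ as in \ref{torelli}, and
extend it to a section $s\in A_m$. Apply \ref{schwarz} with a constant
function $\varphi$, and let $r\to\infty$. One obtains $\theta_M\mu=0$,
hence
\begin{equation}\label{final}
\xi_{t_0}\ip\alpha=\theta\alpha=\theta_R\nu\otimes\mu
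\qquad\text{at }t_0 .
\end{equation}

Assume that the derivative of the period map of $V$ vanishes at $t_0$. By
\ref{R} the right hand side of (\ref{final}) is zero. Moreover
$\xi_{t_0}\ip[\omega]=0$ for a K\"ahler class $[\omega]$ of $X_{t_0}$
lying in $V$. So $\xi_{t_0}=0$ by \ref{torelli}. The converse is clear,
and this proves the first half of a).

If $f$ is isotrivial, it is a fibre bundle, and the Hodge structure on $V$
is constant. Conversely, let this Hodge structure be constant. Then
$\xi_t=0$ for all $t$. So $f$ is locally trivial outside of the discrete
set where $h^1(X_t,T_{X_t})$ jumps. Let $t_0$ be a point of this set. A
K\"ahler class of $X_{t_0}$ lying in $V$ remains of type $(1,1)$, hence
K\"ahler, on the nearby fibres. Polarized compact K\"ahler manifolds which
are not uniruled have a Hausdorff coarse moduli space (\cite{Fuj},
\cite{Sch}). The induced map from a small disc around $t_0$ to this space
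is constant on the punctured disc, hence constant. So all fibres are
isomorphic, and a) is proved.

Under the assumptions of c), one has $\theta_R=0$ everywhere, by \ref{R}.
Then (\ref{final}) and the second alternative in \ref{torelli} give
$\xi_t=0$ for all $t$. So the Hodge structure on $V$ is constant, and a)
applies.
\end{proof}

\section{Elliptic surfaces and non-K\"ahler fibres}

\begin{proof}[Proof of \ref{surfaces}]
By the classification of surfaces \cite{BHPV}, the canonical sheaves of
the surfaces in question are semi-ample. For $\kappa(S)=2$ apply
\ref{main}, c). For $p_g(S)=0$ the Hodge structure on $H^2$ is of type
$(1,1)$, and \ref{main}, a), applies. If $\kappa(S)=0$ and $p_g(S)>0$,
then $S$ is a torus or a $K3$ surface, and it lies in a twistor family.

In the remaining case we use Kodaira's twists of an elliptic fibration
$g:S\to Y$ (see \cite{BHPV}, chapter~V). The sheaf $R^1g_*\sO_S$ is
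invertible. By \ref{vertical}, contraction with a K\"ahler form $\omega$
identifies it with the sheaf of vertical vector fields. Cover $Y$ by two
Stein open sets $O_1$ and $O_2$. Since
$H^1(Y,R^1g_*\sO_S)=H^2(S,\sO_S)\ne0$, there is a vertical holomorphic
vector field $v$ over $O_1\cap O_2$ with non-zero class in this group. Its
flow is complete, because the fibres are compact.

Glue $g^{-1}(O_1)\times\C$ to $g^{-1}(O_2)\times\C$ by means of
$(x,t)\mapsto(\exp(tv)x,t)$. The result is a smooth family over $\C$ with
central fibre $S$. Its fibres have even first Betti number, so they are
K\"ahler. The flow preserves pluricanonical forms, so on each fibre a
power of the canonical sheaf is the pullback of an ample sheaf on $Y$.
Finally $\xi_0\ip[\omega]$ is the non-zero class chosen above, and the
family is not isotrivial.
\end{proof}

The last example uses pullbacks of twistor families, a source of
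non-K\"ahler manifolds which goes back to Blanchard \cite{Bla}.

\begin{example}\label{nonkaehler}
Let $\mathcal T\to\PP^1$ be the twistor family of a $K3$ surface. Its
relative canonical sheaf is the pullback of $\sO_{\PP^1}(-2)$. Let $B$ be
an elliptic curve with Weierstrass function $\wp:B\to\PP^1$, and let
$\rho:\Gamma\to B$ be a double covering of genus six. Define $X$ as the
pullback of $\mathcal T$ under
$$\Gamma\times B\longrightarrow\PP^1,\qquad
(x,b)\longmapsto\wp(\rho(x)-b).$$
Then $X\to B$ is a smooth family of threefolds. The canonical sheaf of
$X_b$ is the pullback of
$$\mathcal L_b=\omega_\Gamma\otimes\rho^*\sO_B(-4\cdot b),$$
an invertible sheaf of degree two on $\Gamma$. So it is semi-ample, and
the canonical ring of $X_b$ is $\bigoplus_mH^0(\Gamma,\mathcal L_b^m)$.
This graded ring determines $\mathcal L_b$ up to the finitely many
automorphisms of $\Gamma$. The map $b\mapsto\mathcal L_b$ has finite
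fibres, so each isomorphism class of canonical rings occurs for only
finitely many $b$. Hence \ref{main}, b), fails for fibres which are not
K\"ahler.
\end{example}

\end{document}
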